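\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Dc}{\mathcal D_{\mathrm{const}}}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Convexity of constant diagonals]{Convexity of constant diagonals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M\"uller and Tomilov that the constant diagonals of a bounded Hilbert space operator form a convex set, together with its stronger version involving the essential numerical range. The proof splits the space into finite-dimensional blocks of trace zero. It does not use Fan's criterion for zero diagonals, and it needs nothing from operator theory beyond the Toeplitz--Hausdorff theorem.
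\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded linear operator on a separable complex Hilbert space $H$. The Toeplitz--Hausdorff theorem asserts that the values of $\langle Tx,x\rangle$ on the unit sphere fill a convex set. One may ask which of these values can be taken on a whole orthonormal basis. Write $\Dc(T)$ for the set of $\lambda\in\CC$ such that $\langle Tu_j,u_j\rangle=\lambda$ for all vectors of some orthonormal basis $(u_j)$ of $H$.

If $\dim H=\infty$, then $\Dc(T)$ lies in the essential numerical range $W_e(T)$, which consists of the limits $\lim_i\langle Tv_i,v_i\rangle$ along orthonormal sequences $(v_i)$. It also contains the interior of $W_e(T)$, see \cite{H} and \cite{B}, but its boundary part is harder to describe. J.-C.~Bourin \cite[p.~213]{B} asked whether $\Dc(T)$ must be convex. V.~M\"uller and Yu.~Tomilov \cite[Theorem~3.9]{MT} proved that it is. They showed more: $\Dc(T)$ contains every open segment that joins one of its points to a point of $W_e(T)$.

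Their proof has three parts. A quantitative Gram--Schmidt lemma leads to an approximation lemma, which enlarges any finite-dimensional subspace to one on which the compression of the normalized operator has small trace. The errors are then removed by a criterion of P.~Fan \cite[Theorem~1]{F}: an operator has a zero diagonal as soon as the partial sums of one of its diagonals accumulate at $0$. This criterion is delicate. As noted in \cite{MT}, its first proof had a gap, which was repaired in \cite[Appendix~B]{L}.

In this note we prove the full theorem with none of these three parts. The point is that every value on the open segment is attained \emph{exactly}, on finite linear combinations of arbitrarily late vectors of the given basis. After a rescaling, all the traces involved are integers, and they can be cancelled by counting.

Several ingredients have precedents. The idea of offsetting a negative trace by vectors that come from $W_e(T)$ is taken from \cite[Lemma~3.8]{MT}. Zero diagonals were obtained from finite groups of diagonal entries with zero sum by J.~Loreaux and G.~Weiss in \cite[Section~2]{LW}. The supporting line argument in Lemma~\ref{exact} is a version, for a non-closed subspace, of one used by M.~Embry \cite[Theorem~1]{E} and in \cite[Section~3]{MT}. Our contribution is to apply it to the finitely supported vectors, so that no errors arise, and to regroup the resulting blocks in a single step.

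\section{Constant diagonals and blocks of trace zero}

Throughout, $\lin$ denotes the set of \emph{finite} linear combinations. For a linear subspace $V\subset H$, closed or not, put
$$
W(T,V)=\{\langle Tx,x\rangle: x\in V,\ \|x\|=1\}.
$$
This set is convex, by the Toeplitz--Hausdorff theorem applied to the compressions of $T$ to the subspaces of $V$ of dimension at most two.

For a finite-dimensional subspace $M$, let $\tau(M)$ be the trace of the compression of $T$ to $M$. Thus $\tau(M)=\sum_j\langle Te_j,e_j\rangle$ for every orthonormal basis $(e_j)$ of $M$, and $\tau$ is additive on orthogonal sums. We first recall a classical fact of W.~V.~Parker \cite{P} (see also \cite{Fi}), with its usual proof.

\begin{proposition}\label{parker}
If $\dim M<\infty$ and $\tau(M)=0$, then $M$ has an orthonormal basis $(e_j)$ with $\langle Te_j,e_j\rangle=0$ for all $j$.
\end{proposition}

\begin{proof}
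If $M\ne\{0\}$, then $0=\tau(M)/\dim M$ is an average of points of the convex set $W(T,M)$. So $\langle Te,e\rangle=0$ for a unit vector $e\in M$. Since $\tau(M\ominus\CC e)=0$, induction on $\dim M$ applies.
\end{proof}

The next lemma supplies the exact values.

\begin{lemma}\label{exact}
Let $\alpha<\gamma<\beta$ be real numbers. Suppose that $\beta\in W_e(T)$ and that $(u_j)_{j=1}^\infty$ is an orthonormal basis of $H$ with $\langle Tu_j,u_j\rangle=\alpha$ for all $j$. Then, for every $n\ge0$, the subspace $V=\lin\{u_j:j>n\}$ contains a unit vector $x$ with $\langle Tx,x\rangle=\gamma$.
\end{lemma}

\begin{proof}
The convex set $C=W(T,V)$ contains $\alpha$. Moreover, $\beta\in\overline C$. Indeed, if $(v_i)$ is orthonormal and $\langle Tv_i,v_i\rangle\to\beta$, then
$$
\dist(v_i,V)^2=\sum_{j\le n}|\langle v_i,u_j\rangle|^2\to0
$$
by Bessel's inequality. So there are unit vectors $w_i\in V$ with $\|w_i-v_i\|\to0$, and $\langle Tw_i,w_i\rangle\to\beta$.

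Assume that $\gamma\notin C$. Then $C$ lies in a closed half-plane with $\gamma$ on its boundary line. This half-plane contains both $\alpha$ and $\beta$, so the line is the real axis. In other words, the Hermitian form $\operatorname{Im}\langle Tx,x\rangle$ is semidefinite on $V$. It vanishes at each $u_j$, $j>n$, hence on all of $V$ by the Cauchy--Schwarz inequality. Thus $C$ is a real interval. As $\alpha\in C$ and $\beta\in\overline C$, we get $\gamma\in C$, a contradiction.
\end{proof}

We can now prove the theorem of M\"uller and Tomilov.

\begin{theorem}\label{main}
Let $T$ be a bounded operator on a separable Hilbert space $H$. If $\dim H=\infty$, $\alpha\in\Dc(T)$ and $\beta\in W_e(T)$, then
$$
t\alpha+(1-t)\beta\in\Dc(T)\qquad\text{for all } t\in(0,1).
$$
Consequently, $\Dc(T)$ is convex, whatever the dimension of $H$.
\end{theorem}

\begin{proof}
We may assume that $\alpha\ne\beta$. Fix an integer $p>(1-t)/t$. The complex affine map sending $t\alpha+(1-t)\beta$ to $0$ and $\alpha$ to $-p$ sends $\beta$ to $pt/(1-t)>1$. After applying this map to $T$, we have $\alpha=-p$ and $\beta>1$, and we must show that $0\in\Dc(T)$.

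Let $(u_j)_{j=1}^\infty$ be an orthonormal basis with $\langle Tu_j,u_j\rangle=-p$ for all $j$. Repeated use of Lemma~\ref{exact} with $\gamma=1$ gives integers $0=n_0<n_1<\cdots$ and unit vectors
$$
x_k\in E_k:=\lin\{u_j:n_{k-1}<j\le n_k\}
\quad\text{with}\quad \langle Tx_k,x_k\rangle=1,\qquad k\ge1.
$$
Put $F_k=E_k\ominus\CC x_k$. Then $\tau(F_k)=-m_k$, where $m_k=p\dim E_k+1$ is a positive integer. Cut $\NN=\{1,2,\dots\}$ into consecutive intervals $I_1,I_2,\dots$ of lengths $m_1,m_2,\dots$, and set
$$
M_k=F_k\oplus\lin\{x_i:i\in I_k\}.
$$
The space $H=\bigoplus_kE_k$ is the orthogonal sum of all the spaces $F_k$ and all the lines $\CC x_i$, and each of these summands has been assigned to exactly one $M_k$. Hence
$$
H=\bigoplus_{k=1}^\infty M_k,\qquad \tau(M_k)=-m_k+m_k=0.
$$
The bases of the spaces $M_k$ given by Proposition~\ref{parker} together form an orthonormal basis of $H$ in which $T$ has zero diagonal. This proves the first assertion.

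If $\dim H=\infty$, convexity follows from the inclusion $\Dc(T)\subset W_e(T)$. If $\dim H<\infty$, then $\Dc(T)$ has no point other than $\tr T/\dim H$.
\end{proof}

\section{Final remarks}

The construction gives a little more than Theorem~\ref{main} states.

\begin{remark}
The spaces $M_k$ have the same algebraic sum as the spaces $E_k$. So the new basis has the same linear span as $(u_j)$, and the transition matrix has finitely many non-zero entries in each row and each column.

This conclusion fails under the hypothesis of Fan's criterion alone. Let $T=\diag(1,-\frac12,-\frac14,\dots)$ in a basis $(u_j)$, so that the partial sums of the diagonal tend to $0$. A zero-diagonal basis with the same linear span would give a subspace $M$ with $u_1\in M\subset L:=\lin\{u_1,\dots,u_n\}$ for some $n$, and $\tau(M)=0$. But $T\le0$ on $\{u_1\}^\perp$, whence $\tau(M)\ge\tau(L)=2^{1-n}>0$. Thus our argument avoids the criterion and does not reprove it.
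\end{remark}

\begin{remark}
The convexity of $\Dc(T)$ extends to non-separable spaces by a standard decomposition. Let $(u_i)$ and $(v_j)$ be orthonormal bases giving the constant diagonals $\alpha$ and $\beta$. Form a bipartite graph by joining $u_i$ to $v_j$ whenever $\langle u_i,v_j\rangle\ne0$. Every vertex has at most countably many neighbours, so every component is at most countable. By Parseval's identity, the $u_i$ and the $v_j$ of one component have the same closed span, and $H$ is the orthogonal sum of these spans. It remains to apply Theorem~\ref{main} to the compression of $T$ to each of them.
\end{remark}

\begin{remark}
P.~Fan and C.~K.~Fong \cite{FF} proved that $0\in\Dc(T)$ if and only if, for every real $\theta$, the positive and negative parts of $\operatorname{Re}(e^{i\theta}T)$ have equal, possibly infinite, traces. Theorem~\ref{main} can also be read off from this result. Normalize so that $\alpha<0<\beta$. Both traces are infinite when $\cos\theta\ne0$, and they agree when $\cos\theta=0$ because $\operatorname{Im}T$ has a zero diagonal. However, this route only moves the work elsewhere, since \cite{FF} depends on Fan's criterion and on the description of the set of traces of an operator in \cite{FFH}.
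\end{remark}

Both Proposition~\ref{parker} and Lemma~\ref{exact} use the convexity of $W(T,V)$, which fails for tuples of operators. The convexity of the set of joint constant diagonals was left open in \cite[Section~4]{MT}. A counterexample with three non-commuting operators is reported in the preprint \cite{Z}.

\end{document}
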